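\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spa}{{\rm span\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\rk}{{\rm rank\,}}
\newcommand{\diag}{{\rm diag\,}}
\newcommand{\CC}{{\cal C}}
\newcommand{\Alg}{{\cal A}}
\newcommand{\PP}{{\cal P}}
\newcommand{\p}{\partial}

\begin{document}

\title{Classification of genuine deformations\\
of Euclidean submanifolds in codimension two}
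\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally, with no assumption on the rank, the pairs of
isometric Euclidean submanifolds in codimension two that do not extend to
isometric hypersurfaces. Apart from cylinders and cones over submanifolds
of dimension at most three, and two families built along a curve, all of
them are obtained by quadratures from Combescure transforms in
$\R^{2,2}$, generically those of an orthogonal net. The same formula
works in every codimension. We also compute the moduli space of
deformations that preserve a generic conjugate net. It follows that a
generic submanifold of rank four and codimension two has either no
deformation, exactly one, or a one-parameter family of them.
\end{abstract}

\section*{}

The local deformation problem for submanifolds asks which isometric
immersions $f:M^n\to\R^{n+p}$ are not determined by their metric. For
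hypersurfaces the answer has been known for more than a century. By the
Beez-Killing theorem a deformable hypersurface has rank at most two, and
Sbrana \cite{sb} and Cartan \cite{ca} described those of rank two; see
also \cite{dft2}. They are cylinders or cones over surfaces, or ruled, or
come from special conjugate nets. In the last case they have a single
deformation or a one-parameter family.

In higher codimension, every submanifold of a deformable submanifold is
deformable. Dajczer and Florit \cite{df2} therefore call a pair of
isometric immersions {\it genuine} when it nowhere extends to a pair of
larger dimension. In codimension two the pairs that do extend are
accounted for by the theory of hypersurfaces, so the problem is to find
the genuine ones. It is shown in \cite{df2} that these have rank at most
four or are ruled in codimension one. Rank bounds of this kind go back to
Yanenko \cite{ya}.

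The existing classification results cover two situations. One is rank
two, studied in \cite{df3} and \cite{dm} and completed by Florit and
de Freitas \cite{ff}, whose paper is our starting point. The other is
that of manifolds that are also Euclidean hypersurfaces, treated in
\cite{dft3} and, generically and in any codimension, by Guajardo
\cite{gu}. Beyond these there are special families, such as the minimal
ones in \cite{dg1} and \cite{dv}. For compact manifolds there are the
rigidity theorems of \cite{dg2} and \cite{fg}.

\medskip

In this paper we find all the genuine pairs in codimension two
(Theorem~\ref{main}). They fall into four classes. The main class, which
contains every genuine pair of rank four, is given by one explicit
formula whose data are $n+1$ maps into $\R^{2,2}$ with parallel tangent
spaces. Unless the pair has rulings larger than its relative nullity,
these maps are Combescure transforms of an orthogonal net. Two other
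classes have rank three and are swept out by a surface and the osculating
spaces of a curve. The remaining one consists of cylinders and cones over
pairs of dimension two or three. As with the surface-like class of Sbrana
and Cartan, we do not reduce it further.

The method is to treat the two immersions as a single submanifold with
zero induced metric in a space of indefinite signature. This is a
geometric form of Moore's flat bilinear forms \cite{mo}, and is close to
the classical passage from isometric pairs to infinitesimal bendings. It
removes the Euclidean structure of each factor from the equations, which
can then be integrated. The ingredients of the resulting formula have
appeared in other settings: commuting Codazzi tensors in \cite{dt}, their
matrix potential in \cite{fe} and \cite{dft1}, commuting Hessians in
Hodge theory \cite{ct}, and Tsarev's generalized hodograph method
\cite{ts}.

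\medskip

Section~\ref{gen} decides which pairs are genuine. In Section~\ref{par}
we obtain the parametrization, for arbitrary codimensions, and in
Section~\ref{cur} we determine the pairs of rank three that it misses.
The classification is assembled in Section~\ref{cla}. In the last two
sections we fix $f$ and count its deformations, now under a genericity
assumption. Theorem~\ref{mod} gives a counterpart for submanifolds of the
moduli space found in \cite{gu} for hypersurfaces. Theorem~\ref{four}
shows that the discrete and continuous classes of Sbrana and Cartan
reappear in rank four.

\section{Preliminaries}

All objects are smooth and all statements are local. Whenever the kernel,
image or radical of a tensor is used, we restrict to a connected
component of an open dense subset where its dimension is constant. A
subspace is {\it null} if the inner product vanishes identically on it.
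The zero subspace counts as definite.

\subsection{Pairs as null submanifolds}

A {\it pair} consists of two immersions $f:M^n\to\R^{n+p}$ and
$\hat f:M^n\to\R^{n+q}$ that induce the same metric. Endow
$V=\R^{n+p}\times\R^{n+q}$ with the difference of the two inner products.
Then $F=(f,\hat f)$ is a {\it null immersion}, that is,
$\la dF,dF\ra=0$. Conversely, the two components of a null immersion form
a pair. The pair {\it extends} near a point if $F(M)$ lies there in a
null submanifold of dimension $n+1$, and it is {\it genuine} if it
extends near no point. This is the definition in \cite{df2}.

Let $E$ be a null subbundle of the trivial bundle with fiber $V$ such
that $dE\subset E^\perp$. The tensor $\phi(X,t)=\p_Xt \bmod E$ takes
values in $E^\perp/E$. Taking the exterior derivative of
$\la dt,t'\ra=0$ we see that $\phi$ is {\it flat}:
\begin{equation}\label{flat}
\la\phi(X,t),\phi(Y,t')\ra=\la\phi(Y,t),\phi(X,t')\ra .
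\end{equation}
This applies to $T=F_*TM$, which we identify with $TM$, because
$\la F_i,F_j\ra=0$ implies $\la F_{ij},F_k\ra=0$. We obtain a flat
symmetric form
$$
\beta:T\times T\to W:=T^\perp/T,
$$
so that $\la\beta(\cdot,\cdot),\beta(\cdot,\cdot)\ra$ is totally
symmetric. The bundle $W$ has signature $(p,q)$. It is naturally the sum
of the normal bundles of $f$ and $\hat f$, and
$\beta=\alpha\oplus\hat\alpha$ is the sum of their second fundamental
forms. We use the same letter for a vector in $T^\perp$ and its class in
$W$, and we set
$$
\beta_Y=\beta(Y,\cdot),\qquad S=\spa\beta(T,T),\qquad
\Delta=\{X:\beta_X=0\}.
$$
The {\it rank} of the pair is $r=n-\dim\Delta$. Since $\Delta$ is the
relative nullity of $F$, it is integrable, its leaves are open subsets of
affine subspaces, and $T$ is constant along them. We denote by $L^r$ the
local leaf space.

If $F(M)$ lies in a null submanifold $N^{n+1}$, then $TN/T$ is a null
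line in $S^\perp$. Hence {\it a pair does not extend near a point where
$S^\perp$ is definite}. This condition says that no unit normals to $f$
and $\hat f$ have the same shape operator. It is open in the $C^2$
topology.

\subsection{Null cones and suspensions}

Let $\V=V\oplus\spa\{e_0,e_\infty\}$ be an orthogonal sum, with
$e_0,e_\infty$ null and $\la e_0,e_\infty\ra=1$. The map
\begin{equation}\label{lift}
t\left(e_0+F-\tfrac12\la F,F\ra e_\infty\right),\qquad t>0,
\end{equation}
parametrizes a {\it null cone} $\CC^{n+1}\subset\V$, that is, a null
submanifold tangent to its position vector. Every null cone has this
form, up to sign, away from the hyperplane $e_\infty^\perp$. The radial
direction lies in the nullity of $\CC$, and
$v\mapsto v-\la v,F\ra e_\infty$ identifies the objects $W$, $\beta$ and
$S$ of $F$ with those of $\CC$ at $t=1$. We can therefore describe a pair
by giving its cone.

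If $\Pi_0\subset\V$ is a null subspace and $\CC_0$ is a null cone in
$\Pi_0^\perp/\Pi_0$, then the preimage of $\CC_0$ in $\Pi_0^\perp$ is a
null cone with the same $W$, $S$ and rank. We call it a {\it suspension}
of $\CC_0$, and we allow $\Pi_0=0$. If $\Pi_0\perp e_\infty$, this means
that $f$ and $\hat f$ are cylinders over a pair of lower dimension.
Otherwise they are cylinders over the cones of a pair of isometric
immersions into spheres.

For a null cone the leaves of nullity are open subsets of linear
subspaces, so $\Delta\subset T$ are subbundles of $L^r\times\V$. Fix a
cross-section $x:L^r\to\CC$ and identify $TL$ with $T/\Delta$ through
$dx$. The {\it splitting tensor} of $\delta\in\Delta$ is the endomorphism
$C_\delta X=\p_X\delta \bmod\Delta$. We have $C_x=I$ and, by the symmetry
of second derivatives,
\begin{equation}\label{split}
\beta(C_\delta X,Y)=\beta(X,C_\delta Y).
\end{equation}

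\begin{lemma}\label{susp}
If $r\geq2$ and every $C_\delta$ is a multiple of the identity, then the
pair is a suspension of a pair of dimension $r$.
\end{lemma}
\proof
Let $\Pi=\{\delta:C_\delta=0\}$, so that $\Delta=\Pi\oplus\R x$. For a
section $\delta$ of $\Pi$ we have $d\delta\equiv a\,x \bmod\Pi$ for a
1-form $a$. The exterior derivative of this relation gives
$a\wedge dx\equiv0\bmod\Delta$, and so $a=0$ because $r\geq 2$. Thus
$\Pi$ is a constant null subspace, everywhere tangent to $\CC$ and
orthogonal to it.
\qed

\section{The genuine pairs and their ranks}\label{gen}

In this section $p=q=2$. We decide when a pair is genuine and list the
possible values of $r$ and $\dim S$. Closely related arguments can be
found in \cite{dg2} and \cite{df2}. We give full proofs because we need
an exact criterion.

\medskip

Suppose that $S$ is a plane spanned by a non-null vector $e$ and a null
vector $\xi\perp e$. By flatness, after possibly changing the sign of
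$e$, we have $\beta\equiv\ell^2e\bmod\xi$ for a 1-form $\ell$. Let $e'$
be a non-null section of $S^\perp$. The 1-form $b=\la d\xi,e'\ra$ is well
defined up to a nonzero factor. We call the pair {\it exceptional} if $S$
has this form and $b\wedge\ell\neq0$.

\begin{proposition}\label{crit}
A pair in codimension two is genuine if and only if, along each component
of an open dense subset, either $S^\perp$ is definite or the pair is
exceptional. In the second case, for a suitable choice of $e$,
\begin{equation}\label{exc}
\beta=\ell^2e+c\,b^2\xi,\qquad c\neq0 .
\end{equation}
\end{proposition}
\proof
Assume that $S^\perp$ is not definite on an open set, and take a nowhere
zero null section $\xi$ of $S^\perp$. The null bundle $T'=T\oplus\R\xi$
satisfies $dT'\subset T'^\perp$, so it defines a flat form
$$
\phi:T\times T'\to W':=T'^\perp/T'\cong\R^{1,1}.
$$
Its restriction $\beta'$ to $T\times T$ is $\beta$ modulo $\xi$. Let $S'$
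be the span of $\beta'$. If there is a vector field $Z$ such that
$\phi(T,\lambda)$ is null for $\lambda=\xi+Z$, then $F+t\lambda$ is a
null immersion near $t=0$, and the pair extends. Such a $Z$ exists in the
following two situations.

\smallskip
$(a)$ $S'=W'$. Then some $\beta'_Y$ is onto, since otherwise the
direction of $\beta'(Y,Y)$ would be locally independent of $Y$. Choose
$Z$ with $\phi(Y,\lambda)=0$. By \eqref{flat}, $\phi(T,\lambda)$ is
orthogonal to $\im\beta'_Y=W'$, so it vanishes.

$(b)$ $\beta'=\ell^2e\neq0$ and $\phi(\cdot,\xi)=\ell\,e''$ for some
$e,e''\in W'$. Then $\phi(\cdot,\lambda)=\ell\,(e''+\ell(Z)e)$, and every
affine line in $\R^{1,1}$ meets one of the two null lines transversally.
\smallskip

A pair of rank zero clearly extends. If $r=1$, we can choose $\xi$
constant along $\Delta$ and not in $S$, and $(b)$ applies. So let
$r\geq2$.

Suppose that $S$ is null. We claim that $T+S$ is constant, so that the
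pair extends. If $\beta=A\,\xi$ with $A$ real valued, then
$F_{ijk}\equiv A_{ij}\p_k\xi\bmod T+S$ is symmetric in its three indices,
and the claim follows from $\rk A\geq2$. If $\dim S=2$, differentiating
$\la F_{jk},F_{lm}\ra=0$ shows that $\la F_{ijk},F_{lm}\ra$ changes sign
when the last two indices are exchanged with two of the first three. Five
such exchanges return to the initial position, so these products vanish.
Also $\la F_{ijk},F_l\ra=-\la F_{ij},F_{kl}\ra=0$. Hence
$F_{ijk}\in(T+S)^\perp=T+S$.

The only case left is $S'=\R e$ with $e$ non-null. By flatness we can
write $\beta=\ell^2e+A\,\xi$, and the $e$-component of $\phi(\cdot,\xi)$
is a multiple of $\ell$. Let $e'$ be a section of $T'^\perp$ spanning
$e^\perp\subset W'$, and set $b=\la d\xi,e'\ra$. If $b\wedge\ell=0$ we
are in situation $(b)$. Assume $b\wedge\ell\neq0$. For a section $Z$ of
$\ker\ell$ we have $dZ\equiv A(\cdot,Z)\xi\bmod T$. Since $de'\perp T$,
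the exterior derivative of $\la dZ,e'\ra=0$ gives $A(\cdot,Z)\wedge b=0$.
As $A$ is symmetric, $A=c\,b^2+c'\ell^2$, and $c\neq0$ because $r\geq2$.
Thus the pair is exceptional and \eqref{exc} holds.

It remains to see that an exceptional pair lies in no null $N^{n+1}$.
The only null line in $S^\perp$ is $\R\xi$, so we would have $TN=T'$
along $M$, and the form $\beta^N$ of $N$ would restrict to $\phi$. If
$\ell(Y)b(Y)\neq0$, then $\beta^N_Y$ is onto, and this persists near $M$.
By flatness, the nullity of $N$ is then $\ker\beta^N_Y$. It has constant
dimension $n-1$, and along $M$ it equals $\ker\ell$. So $\ker\ell$ is
tangent to affine subspaces contained in $F(M)$. This gives
$\beta(\ker\ell,\ker\ell)=0$, contradicting \eqref{exc}.
\qed

\begin{lemma}\label{rank}
At a point where $S$ is nondegenerate there is $Y$ with
$\ker\beta_Y=\Delta$. In particular, $r\leq\dim S$.
\end{lemma}
\proof
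We may assume $\beta\neq0$. Then the quartic
$\la\beta(Y,Y),\beta(Y,Y)\ra$ is not identically zero. Consider the open
dense set of vectors $Y$ where it does not vanish and $\beta_Y$ has
maximal rank. For such $Y$, Moore's lemma \cite{mo} states that
$$
\beta(\ker\beta_Y,T)\subset\im\beta_Y\cap(\im\beta_Y)^\perp .
$$
The right-hand side has dimension at most one, since $\im\beta_Y$ is not
null. Suppose that there is $X\in\ker\beta_Y\setminus\Delta$. Then
$\beta_X=\ell\,\xi\neq0$, with $\xi\in S$ null and $\ell(Y)=0$. By
flatness $\la\beta,\xi\ra$ is a multiple of $\ell^2$, which is nonzero
because $S$ is nondegenerate.

Repeating this with $Y$ outside the kernels of the forms already found,
we get $\beta_{X_i}=\ell_i\xi_i$, $i=1,2,3$, with the $\ell_i$ pairwise
independent. The $\xi_i$ are linearly independent since the $\ell_i^2$
are. They are also mutually orthogonal, because
$\la\xi_i,\xi_j\ra\,\ell_i\otimes\ell_j$ is symmetric by flatness. But
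$\R^{2,2}$ has no null subspace of dimension three.
\qed

If $S^\perp$ is definite, then $S$ is nondegenerate and $\dim S\geq2$.
Since always $\dim S\leq r(r+1)/2$, we conclude the following.

\begin{corollary}\label{cases}
Along each component of an open dense subset, a genuine pair in
codimension two satisfies one of the following:
\begin{enumerate}[ 1)]
\item $r=\dim S\in\{2,3,4\}$, and some $\beta_Y:T/\Delta\to S$ is an
isomorphism;
\item $r=2$, and $S$ is nondegenerate of dimension three;
\item $r=3$ and $S=W$.
\end{enumerate}
\end{corollary}

\section{Combescure families and the parametrization}\label{par}

In this section the codimensions $p$ and $q$ are arbitrary. We
parametrize all pairs for which some $\beta_Y:T/\Delta\to S$ is an
isomorphism. When $S$ is nondegenerate, flatness shows that it suffices
for $\beta_Y$ to be onto $S$. In particular, this includes every pair for
which some $\beta_Y$ has the largest possible rank $p+q$.

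\begin{definition}\label{fam}
{\rm A {\it Combescure family of rank $r$} is a list of maps
$y_0,\dots,y_n:L^r\to\R^{p,q}$ such that:
\begin{enumerate}[$i)$]
\item $y_1$ is an immersion, and $dy_a=dy_1\circ\Phi_a$ for endomorphisms
$\Phi_a$ of $TL$;
\item $\la dy_a\wedge dy_b\ra=0$ for all $a,b$;
\item $\Phi_1,\dots,\Phi_n$ span at each point a space of dimension $r$
that contains $\Phi_0$.
\end{enumerate}}
\end{definition}

If $y_1$ induces a nondegenerate metric, $(ii)$ says that the $\Phi_a$
are self-adjoint and commute. In any case, by $(ii)$ there are functions
$\Omega_{ab}$ on $L$, for $1\leq a\leq n$ and $0\leq b\leq n$, with
\begin{equation}\label{om}
d\Omega_{ab}=\la y_a,dy_b\ra,\qquad
\Omega_{ab}+\Omega_{ba}=\la y_a,y_b\ra\ \ \mbox{if }b\geq1 .
\end{equation}
By $(iii)$, the set
$$
M^n=\Big\{(u,x)\in L\times\R^n:\ \Phi_0(u)+\sum_{a=1}^nx_a\Phi_a(u)=0\Big\}
$$
is an affine bundle $\pi:M^n\to L^r$. We call a point of $M^n$
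{\it regular} if $x:M^n\to\R^n$ is a local diffeomorphism there. Define
$w=(w^+,w^-):M^n\to\R^p\times\R^q$ and $z:M^n\to\R^n$ by
$$
w=y_0+\sum_{b=1}^n x_by_b,\qquad
z_a=-\Omega_{a0}-\sum_{b=1}^n x_b\Omega_{ab}.
$$

\begin{theorem}\label{param}
For any Combescure family of rank $r$ in $\R^{p,q}$, the maps
\begin{equation}\label{formula}
f=\Big(\frac{x+z}{\sqrt2},\,w^+\Big),\qquad
\hat f=\Big(\frac{x-z}{\sqrt2},\,w^-\Big)
\end{equation}
form, at regular points, a pair of rank $r$ in codimensions $p$ and $q$.
There is an isometry $W\cong\R^{p,q}$ under which $S$ is the tangent
space of $y_1$, and some $\beta_Y:T/\Delta\to S$ is an isomorphism.

Conversely, up to rigid motions, every pair for which some
$\beta_Y:T/\Delta\to S$ is an isomorphism is locally of this form.
\end{theorem}
\proof
Formula \eqref{formula} defines linear coordinates $(x,w,z)$ on $V$ in
which the quadratic form is $2x\cdot z+\la w,w\ra$. On $M^n$ we have
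$dy_0+\sum x_bdy_b=0$, so by \eqref{om}
$$
dw=\sum y_b\,dx_b,\qquad dz_a=-\sum\Omega_{ab}\,dx_b,\qquad
2\,dx\cdot dz+\la dw,dw\ra=0 .
$$
Hence $F=(x,w,z)$ is a null immersion at regular points. Each class in
$W$ has a unique representative with vanishing $x$-component, namely
\begin{equation}\label{rep}
\big(0,\ \zeta,\ -(\la y_a,\zeta\ra)_{a}\big),\qquad\zeta\in\R^{p,q}.
\end{equation}
This identifies $W$ isometrically with $\R^{p,q}$, and gives
\begin{equation}\label{bet}
\beta(\p_{x_a},\cdot\,)=dy_a .
\end{equation}
The direct statement follows, with $\Delta=\ker\pi_*$ and $Y=\p_{x_1}$.

For the converse, move $f$ and $\hat f$ so that at a given point their
differentials agree, have image $\R^n\times\{0\}$, and send $Y$ to the
first axis. Then $F=(x,w(x),z(x))$ near that point. The functions
$y_a=\p w/\p x_a$ and $\Omega_{ab}=-\p z_a/\p x_b$, for $a,b\geq1$,
depend only on $T$, so they are defined on $L^r$. The same holds for
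$$
y_0=w-\sum x_by_b,\qquad \Omega_{a0}=-z_a-\sum x_b\Omega_{ab},
$$
since $dy_0=-\sum x_bdy_b$ and $d\Omega_{a0}=-\sum x_bd\Omega_{ab}$. The
identities $\la F_a,dF_b\ra=0$ and $\la F_a,F_b\ra=0$ give \eqref{om},
which implies $(ii)$. Conditions $(i)$ and $(iii)$ follow from
\eqref{bet} and the formula for $dy_0$.
\qed

We now describe the Combescure families. From here on we allow complex
coordinates, forms and vectors, with the convention that the non-real
ones come in conjugate pairs. An {\it orthogonal net} is an immersion
$y:L^r\to\R^{p,q}$ together with coordinates $u_1,\dots,u_r$ such that
$$
\la\p_iy,\p_jy\ra=0,\qquad
\p_i\p_jy=\Gamma^i_{ij}\p_iy+\Gamma^j_{ij}\p_jy,\qquad i\neq j .
$$
For $r=p+q$ this is just an orthogonal coordinate system of $\R^{p,q}$.
The {\it Combescure transforms} of the net are the maps $\tilde y$ with
$\p_i\tilde y=H_i\,\p_iy$ for all $i$. They correspond to the solutions
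of the linear system
\begin{equation}\label{comb}
\p_jH_i=\Gamma^i_{ij}(H_j-H_i),\qquad i\neq j .
\end{equation}
By a theorem of Darboux \cite{da}, for a real net each $H_i$ can be
prescribed arbitrarily along the $u_i$-curve through a point.

Any solutions $H^0,\dots,H^n$ with $H^1=(1,\dots,1)$ and
$\rk(H^a_i)_{a\geq1}=r$ define a Combescure family. Then $M^n$ is given
by the equations
$$
K_i:=H^0_i(u)+\sum_{a=1}^nx_aH^a_i(u)=0,\qquad 1\leq i\leq r,
$$
and by \eqref{comb} its regular points are those where
$\prod_i\p K_i/\p u_i\neq0$. We say that the resulting pair {\it comes
from the net}. Thus every real net gives pairs in every dimension
$n\geq r$. They are not proper suspensions if $H^0,\dots,H^n$ are
linearly independent over $\R$, since a constant vector in the nullity of
the cone would give a linear relation among them.

\begin{proposition}\label{net}
Suppose that $\beta=\sum_{i=1}^r\ell_i^2\eta_i$, where both the 1-forms
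$\ell_i$ and the vectors $\eta_i$ are linearly independent. Then the pair
comes from an orthogonal net, and each $\ell_i$ is a multiple of $du_i$.
\end{proposition}
\proof
Theorem~\ref{param} applies. By \eqref{bet}, the $\Phi_a$ span the
endomorphisms that are diagonal in the coframe $\ell_i$. So, after
rescaling, the $\ell_i$ are forms on $L$ and
$dy_a=\sum_iH^a_i\ell_ie_i$, where $e_i$ is a multiple of $\eta_i$ and
$(H^a_i)$ has rank $r$. Let $\epsilon^j$ be linear functionals with
$\epsilon^j(e_i)=\delta_{ij}$. Applying $\ell_j\wedge\epsilon^j$ to
$d(dy_a)=0$ gives
$$
H^a_j\,\ell_j\wedge d\ell_j
=\sum_{i\neq j}H^a_i\,\ell_j\wedge\ell_i\wedge\epsilon^j(de_i)
\qquad\mbox{for all }a.
$$
Hence $\ell_j\wedge d\ell_j=0$. By the Frobenius theorem, together with
the existence of isothermal coordinates when $\ell_j$ is not real,
$\ell_j$ is a multiple of some $du_j$. We can then normalize so that
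$\p_iy_a=H^a_i\p_iy$, with $y=y_1$. The vectors $\p_iy$ are mutually
orthogonal by flatness. Finally,
$$
(H^a_j-H^a_i)\,\p_i\p_jy=\p_jH^a_i\,\p_iy-\p_iH^a_j\,\p_jy,
$$
and for $i\neq j$ the first factor is nonzero for some $a$.
\qed

\begin{proposition}\label{dich}
Suppose that $S^\perp$ is definite and some $\beta_Y$ is onto $S$. Then,
along each component of an open dense subset, either the pair comes from
an orthogonal net, or through each point passes a common ruling of $f$
and $\hat f$ of dimension larger than $n-r$.
\end{proposition}
\proof
Let $\Alg$ be the commutative algebra generated by the $\Phi_a$, and set
$Y=\pi_*\p_{x_1}$. By \eqref{bet} and the symmetry of $\beta$, we have
$\Phi_aY=\pi_*\p_{x_a}$. So $\Phi\mapsto\Phi Y$ maps $\Alg$ onto $TL$,
and it is injective by commutativity. Thus $\Alg$ has dimension $r$, it
is the span of the $\Phi_a$, and
\begin{equation}\label{alg}
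\beta(\Phi Y,\Psi Y)=dy_1(\Phi\Psi Y),\qquad\Phi,\Psi\in\Alg .
\end{equation}
If $\Alg$ has no nilpotent elements, then $\Alg\otimes\C\cong\C^r$ and
Proposition~\ref{net} applies.

Otherwise, let ${\cal I}$ be the last nonzero power of the nilradical of
$\Alg$, and define $D\supset\Delta$ by $D/\Delta={\cal I}Y$. Since
${\cal I}$ is an ideal of self-adjoint operators with ${\cal I}^2=0$,
the span of $\beta(T,D)$ is null. We now use an idea from \cite{fg}. The
map $G:D\to V$, $G(X)=F+X$, has null differential. If it had rank larger
than $n$ at points arbitrarily close to the zero section, its
restrictions to small sections would give null immersions, arbitrarily
$C^2$ close to $F$, that extend somewhere. This is impossible because
$S^\perp$ is definite. So $G$ has constant rank $n$ near the zero
section, and its image there lies in $F(M)$.
\qed

\section{Pairs built along a curve}\label{cur}

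We return to codimension two and determine the pairs in case (3) of
Corollary~\ref{cases}. We first construct two families of null cones.

\medskip

For a curve $c(s)$ in $\V$ write $O_j=\spa\{c,c',\dots,c^{(j)}\}$. We
call $c$ {\it $m$-null} if $O_m$ is null of dimension $m+1$. By
differentiation,
\begin{equation}\label{osc}
\la c^{(i)},c^{(j)}\ra=
\begin{cases}
0&\mbox{if }i+j\leq2m+1,\\
\pm\la c^{(m+1)},c^{(m+1)}\ra&\mbox{if }i+j=2m+2.
\end{cases}
\end{equation}
Let $n=k+3$ with $k\geq1$, so that $\V=\R^{k+6,k+6}$.

\medskip

\noindent{\it Tubes.} Let $c$ be $k$-null with $c^{(k+1)}$ non-null. By
\eqref{osc}, $O_{2k+2}$ is nondegenerate, and $E(s)=O_{2k+2}^\perp$ has
signature $(4,5)$ or $(5,4)$. Let $\PP_s:E(s_0)\to E(s)$ be the parallel
transport of the connection induced on $E$. Take a three dimensional null
cone $\CC_0\subset E(s_0)$ whose form $\beta_0$ spans a three dimensional
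space. By \eqref{lift}, this amounts to a surface in $\R^3$ and an
isometric surface in $\R^4$ whose three shape operators are independent.
The associated {\it tube} is
$$
\sum_{j=0}^{k-1}t_jc^{(j)}(s)+\PP_s(P),\qquad P\in\CC_0,\quad t_{k-1}\neq0 .
$$
The derivative of a parallel section of $E$ lies in
$O_{2k+2}\cap O_{2k+1}^\perp=\R c$. So the tangent space of the tube is
the null space $O_k\oplus\PP_s(T\CC_0)$, and
$\beta=t_{k-1}ds^2\,c^{(k+1)}+\PP_s\beta_0$. Hence $r=3$ and $S=W$.

\medskip

\noindent{\it Scrolls.} Let $c$ be $(k+1)$-null, and let $P(s,u)$ satisfy
\begin{equation}\label{scr}
\la P,P\ra=0,\qquad\la dP,dP\ra=0,\qquad P(s,u)\perp O_{k+2}(s).
\end{equation}
The map
$$
\Psi=\sum_{j=0}^{k}t_jc^{(j)}(s)+tP(s,u)
$$
has tangent space
\begin{equation}\label{tan}
O_k+\spa\{P,\ P_u,\ tP_s+t_kc^{(k+1)}\}
\end{equation}
for $t\neq0$, which is null by \eqref{scr}. A {\it scroll} is an open set
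of points where $\Psi$ is an immersion and $S=W$.

\begin{remark}
{\rm Scrolls exist for every $k$. Take $c$ in a fixed $\R^{k+3,k+2}$ with
$\la c^{(k+2)},c^{(k+2)}\ra=1$. In the orthogonal complement $\R^{3,4}$,
let $Q$ be the lift \eqref{lift}, at $t=1$, of the surface
$$
\big(e^{iu};\ e^{i(u+s)/\sqrt2},\ (u-s)/\sqrt2\,\big)\in\R^{2,3},
$$
whose metric is $-ds^2$. Then $P=c^{(k+1)}+Q$ satisfies \eqref{scr}. The
vectors $\Psi_{uu}$ and $\Psi_{su}$ span a nondegenerate plane orthogonal
to the null vector $\Psi_{st_k}=c^{(k+1)}$, and
$\la\Psi_{ss},c^{(k+1)}\ra=-t$. So $S=W$ wherever $t\neq0$.}
\end{remark}

\begin{theorem}\label{three}
Along each component of an open dense subset, a pair in codimension two
with $r=3$ and $S=W$ is locally a suspension of a three dimensional pair,
of a tube, or of a scroll.
\end{theorem}
\proof
We work with the cone. By Lemma~\ref{susp} we may assume that some
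$C_\delta$ is not a multiple of the identity. The kernel $K$ of
$\beta:{\rm Sym}^2(TL)\to W$ has dimension two. By \eqref{split}, the map
$$
X\wedge Y\mapsto C_\delta X\cdot Y-X\cdot C_\delta Y
$$
sends the three dimensional space $\Lambda^2TL$ into $K$, so it vanishes
on some $X\wedge Y\neq0$. By unique factorization, $X$ and $Y$ are
eigenvectors of $C_\delta$ with the same eigenvalue. Thus $C_\delta$ is a
multiple of the identity plus a map $\mu\otimes v$ of rank one. It
follows that $K=v\cdot\ker\mu$, which determines $v$ and $\mu$ up to
scale. Therefore
$$
C_\delta=\sigma(\delta)I+\tau(\delta)\,\mu\otimes v
\qquad\mbox{for all }\delta\in\Delta,
$$
with $\sigma,\tau$ independent linear forms. Moreover $\beta_v=\mu\,\eta$
with $\eta\neq0$. Flatness and $S=W$ give a function $\kappa\neq0$ with
\begin{equation}\label{eta}
\la\beta,\eta\ra=\kappa\,\mu^2,\qquad\la\eta,\eta\ra=\kappa\,\mu(v).
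\end{equation}
We may assume that $\mu(v)$ vanishes either nowhere or identically.

\smallskip

We claim that $\Pi=\ker\sigma$ depends on one parameter only. Lift $v$ to
a section of $T$. Since $\Delta=\Pi\oplus\R x$, for a section $\delta$ of
$\Pi$ there is a 1-form $a$ such that
$$
d\delta\equiv\tau(\delta)\,\mu\,v+a\,x\ \bmod\Pi .
$$
Taking exterior derivatives,
\begin{equation}\label{key}
\tau(\delta)\,\mu\wedge dv+a\wedge dx\equiv0\ \bmod\Delta+\R v .
\end{equation}
If $\tau(\delta)=0$ this gives $a=0$, because $dx$ has rank two modulo
$\Delta+\R v$. Let $\tau(\delta)=1$. If $\mu(v)\neq0$, restricting
\eqref{key} to $\ker\mu$ shows that $a$ vanishes on $\ker\mu$. If
$\mu(v)=0$, take vector fields with $\mu(X)=1$ and $\mu(Y)=0$. Then
\eqref{key} gives $\p_Yv\in T$ and $\mu(\p_Yv)=a(Y)$. Since $\eta$ is
null we have $\la dv,dv\ra=0$, and by \eqref{eta}
$$
0=\tfrac12\,\p_Y\la\p_Xv,\p_Xv\ra=\la\p_Xv,\p_X\p_Yv\ra
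=\la\eta,\beta(X,\p_Yv)\ra=\kappa\,a(Y).
$$
So $a$ is a multiple of $\mu$ in both cases. Adding a multiple of $x$ to
$v$, we get $d\delta\equiv\tau(\delta)\,\mu\,v\bmod\Pi$ for every section
of $\Pi$. As a map into a Grassmannian, $\Pi$ thus has constant rank one.
Hence $\Pi=\Pi(s)$ with $ds$ a multiple of $\mu$, as claimed.

The derivatives of $\Pi(s)$ add only the direction $v$ to it. The
hyperplane $\{\delta\in\Pi:\delta'\in\Pi\}$ is either constant or has the
same property, its derivatives then spanning $\Pi$. By induction, on an
open dense set of parameters we have $\Pi=\Pi_0\oplus O_{k-1}$ for a
constant subspace $\Pi_0$ and a curve $c$, with $k\geq1$. Passing to
$\Pi_0^\perp/\Pi_0$, we may assume that $\Pi_0=0$. Then
$O_k=\Pi\oplus\R v\subset T$, and the class of $c^{(k+1)}$ in $W$ is a
nonzero multiple of $\eta$.

\smallskip

{\it Case $\mu(v)\neq0$.} By \eqref{eta}, $c$ is $k$-null and
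$c^{(k+1)}$ is non-null. Take coordinates $(s,u_1,u_2)$ on $L$ with
$\p_s$ parallel to $v$. Then $x_s\in O_k+\R x$, and after rescaling $x$
we have $x_s\in O_k$. Differentiating $x\perp O_k$ twice and using
\eqref{osc}, we get
$$
x\in O_{k+2}^\perp=O_{k-1}\oplus E .
$$
The $E$-component $P$ of $x$ satisfies $P_s\in O_k$, so it is parallel in
$E$. As $\Delta=O_{k-1}\oplus\R P$, our cone is an open subset of the
tube over the null cone spanned by $P(s_0,\cdot\,)$. The form $\beta_0$
spans a three dimensional space because $S=W$.

\smallskip

{\it Case $\mu(v)=0$.} Now $s$ is constant along $v$, and so is the space
$\Delta+\R v=O_k+\R x$. We can therefore write this space as
$O_k(s)+\R P(s,u)$. By dimension, our cone is parametrized by $\Psi$ on
an open set. The space \eqref{tan} is then null for an open set of values
of $(t,t_k)$, so $O_{k+1}+\spa\{P,P_s,P_u\}$ is null. Finally,
$\la P,c^{(k+2)}\ra=-\la P_s,c^{(k+1)}\ra=0$, and the cone is a scroll.
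\qed

\section{The classification}\label{cla}

We can now state our main result.

\begin{theorem}\label{main}
Let $f,\hat f:M^n\to\R^{n+2}$ be a genuine pair. Then, along each
connected component of an open dense subset of $M^n$, its rank $r$ is
$2$, $3$ or $4$, and locally, up to rigid motions, it belongs to one of
the following classes:
\begin{enumerate}[ I)]
\item It is given by \eqref{formula}, where $y_1:L^r\to\R^{2,2}$ is
\begin{itemize}
\item a local diffeomorphism, if $r=4$;
\item a nondegenerate hypersurface, if $r=3$;
\item a surface whose metric is either definite, or of rank one with
nowhere asymptotic null curves, if $r=2$.
\end{itemize}
\item It is a suspension of a pair of surfaces with $S$ nondegenerate of
dimension three, or of a pair of three dimensional submanifolds with
$S=W$.
\item It is a suspension of a tube.
\item It is a suspension of a scroll.
\end{enumerate}
Conversely, every pair in these classes is genuine. Moreover, along each
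component of an open dense subset, a pair of class I either comes from an
orthogonal net in $\R^{2,2}$ or has common rulings of dimension larger
than $n-r$.
\end{theorem}
\proof
Cases (2) and (3) of Corollary~\ref{cases} lead to the last three
classes. Indeed, in case (2) the map $\beta$ is injective on
${\rm Sym}^2(TL)$, so \eqref{split} forces every $C_\delta$ to be a
multiple of the identity, and Lemma~\ref{susp} applies. Case (3) is
Theorem~\ref{three}. In these three classes $S^\perp$ is definite, so
their members are genuine.

In case (1) the pair is given by Theorem~\ref{param}, and we must
translate Proposition~\ref{crit} into a condition on $y_1$, whose tangent
space is $S$. The space $S^\perp$ is definite precisely when $r=4$, or
$r=3$ and $y_1$ is nondegenerate, or $r=2$ and $y_1$ is definite. Suppose
that $r=2$ and that the metric of $y_1$ has rank one. Its null direction
$X$ spans $\ker\ell$, and by \eqref{rep} we have
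$b(X)=\la\p_X\p_Xy_1,e'\ra$ up to a nonzero factor. Since $\p_X\p_Xy_1$
is always orthogonal to $\p_Xy_1$, the pair is exceptional if and only if
$\p_X\p_Xy_1$ is not tangent to $y_1$, that is, the null curves are not
asymptotic.

The last assertion follows from Proposition~\ref{dich} and, for
exceptional pairs, from \eqref{exc} and Proposition~\ref{net}.
\qed

\begin{remark}
{\rm The hyperbolic pairs studied in \cite{ff} have $r=2$. They are shown
there to admit no extension, one singular extension, or two regular ones,
according to the sign of a product $UV$. Here these are the cases in
which the surface $y_1$ is definite, degenerate or Lorentzian, so that
$S^\perp$ contains zero, one or two null lines.}
\end{remark}

\begin{remark}
{\rm A pair of isometric immersions into $\mathbb{S}^{n+2}$ spans a null
cone in $\R^{n+3}\times\R^{n+3}\cong\V$, and conversely. So
Theorem~\ref{main} also lists the genuine pairs in codimension two in the
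sphere.}
\end{remark}

\section{The moduli space of deformations}

We now fix an immersion that carries a conjugate net, and find the
deformations that preserve the net.

\medskip

Let $f:M^n\to\R^{n+p}$, $p\geq2$, have second fundamental form
\begin{equation}\label{conj}
\alpha=\sum_{i=1}^rdu_i^2\,\xi_i,
\end{equation}
with the $du_i$ linearly independent and the $\xi_i$ pairwise
independent. Complete the $u_i$ to a coordinate system, and let $X_i$ be
the gradient of $u_i$. The Codazzi equation says that $X_i\otimes\xi_i$
is parallel along the relative nullity, and that
$$
\nabla_{\p_j}(X_i\otimes\xi_i)=\nabla_{\p_i}(X_j\otimes\xi_j).
$$
By the independence assumptions, for $i\neq j$ both sides lie in the span
of $X_i\otimes\xi_j$ and $X_j\otimes\xi_i$. So there are functions
$b_{ij}$, and linear forms $a_i$ on $\ker du_i$, such that for all
$Z\in\ker du_i$
\begin{align}
\nabla_ZX_i&=-a_i(Z)X_i+\sum_{j\neq i}b_{ji}\,du_j(Z)X_j,\label{intr}\\
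\nabla^\perp_Z\xi_i&=a_i(Z)\xi_i+\sum_{j\neq i}b_{ij}\,du_j(Z)\xi_j .
\label{cod}
\end{align}
By \eqref{intr}, these coefficients depend only on the metric and the
$u_i$. It follows that any other form
$\hat\alpha=\sum du_i^2\,\hat\xi_i$ satisfies the Codazzi equation if and
only if the $\hat\xi_i$ satisfy \eqref{cod}.

Let $G=(\la\xi_i,\xi_j\ra)$ and $1\leq q<r$. We say that an isometric
immersion $\hat f:M^n\to\R^{n+q}$ is {\it adapted} if
$\hat\alpha=\sum du_i^2\,\hat\xi_i$ and any $q$ of the $\hat\xi_i$ are
independent. When there are complex coordinates, positivity of a matrix
refers to vectors whose entries are conjugated as the $u_i$ are.

\begin{theorem}\label{mod}
If $M^n$ is simply connected, the congruence classes of adapted
immersions are in bijection with the lists of functions
$\delta=(\delta_1,\dots,\delta_r)$ such that
\begin{equation}\label{ode}
Z(\delta_i)=2a_i(Z)\,\delta_i\qquad\mbox{for all }Z\in\ker du_i,
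\end{equation}
and $\hat G=G-\diag\delta$ is positive semidefinite of rank $q$, with
nonzero principal minors of order $q$. Such a list is determined by its
value at one point.
\end{theorem}
\proof
The Gauss equation for $\hat\alpha$ says that the Gram matrix $\hat G$ of
the $\hat\xi_i$ agrees with $G$ off the diagonal. This defines $\delta$,
and \eqref{cod} for both immersions gives \eqref{ode}.

Conversely, write $\hat G$ as the Gram matrix of sections $\hat\xi_i$ of
a complexified Euclidean bundle of rank $q$. For a coordinate field $Z$,
consider the indices $i$ with $du_i(Z)=0$, and let $v_i$ be the
right-hand side of \eqref{cod} for $\hat\xi$. The off-diagonal entries of
$\hat G$ are those of $G$, so \eqref{cod} and \eqref{ode} give, for any
two of these indices,
$$
Z\la\hat\xi_i,\hat\xi_k\ra=\la v_i,\hat\xi_k\ra+\la\hat\xi_i,v_k\ra .
$$
There are at least $r-1\geq q$ such indices, so these $\hat\xi_i$ span
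the bundle. Hence there is a unique metric connection with
$\hat\nabla^\perp_Z\hat\xi_i=v_i$, and it is real by uniqueness. The
Gauss and Codazzi equations now hold.

Let ${\cal R}$ be the difference between the two sides of the Ricci
equation, a 2-form with values in skew-symmetric endomorphisms. The
exterior derivative of the Codazzi equation, together with the Gauss
equation, gives ${\cal R}\hat\xi_i\wedge du_i=0$ for all $i$. For
coordinate fields $Z,Z'$, the endomorphism ${\cal R}(Z,Z')$ thus
annihilates at least $r-2\geq q-1$ of the $\hat\xi_i$. Being
skew-symmetric of rank at most one, it vanishes. The Fundamental Theorem
of Submanifolds gives the existence and uniqueness of $\hat f$.

Finally, a principal minor of $\hat G$ of order $q+1$ that involves the
index $i$ vanishes identically, while its partial derivative with respect
to $\delta_i$ does not. Differentiating it along $\p_i$ and using
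\eqref{ode} expresses $\p_i\delta_i$ in terms of $\delta$. So $\delta$
satisfies an ordinary differential equation along every curve.
\qed

In the case of maximal rank the equations become linear. Suppose that
$r=p+q$ and that no $\delta_i$ vanishes, and set $\varphi_i=1/\delta_i$.
Let $\Xi$ be the matrix with columns $\xi_i$. Comparing the two Schur
complements of
$\left(\begin{smallmatrix}\diag\delta&\Xi^t\\ \Xi&I\end{smallmatrix}\right)$,
we see that \eqref{ode} and $\rk\hat G=q$ are equivalent to
\begin{equation}\label{lin}
Z(\varphi_i)=-2a_i(Z)\,\varphi_i\ \ \mbox{for }Z\in\ker du_i,\qquad
\sum_{i=1}^r\varphi_i\,\xi_i\otimes\xi_i=I .
\end{equation}

\section{The discrete and continuous classes in rank four}

We apply the above to find all the deformations of a generic submanifold
of rank four and codimension two. Here {\it generic} means that the
determinant of the shape operators on the orthogonal complement of the
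relative nullity, a quartic form on the normal plane, has four distinct
complex roots. Equivalently,
$$
\alpha=\sum_{i=1}^4\ell_i^2\,\xi_i,
$$
with the $\ell_i$ independent and the $\xi_i$ pairwise independent. In
particular, every nonzero normal vector has a shape operator of rank at
least three.

\begin{theorem}\label{four}
Let $f:M^n\to\R^{n+2}$ be generic of rank four. At each point of an open
dense subset, every germ of isometric immersion into $\R^{n+2}$ that is
not congruent to $f$ forms with $f$ a genuine pair, which comes from an
orthogonal coordinate system of $\R^{2,2}$. The set of congruence classes
of such germs is empty, a single point, or an open subset of a line. The
last two possibilities both occur.
\end{theorem}
\proof
Let $\hat f$ be any isometric immersion into $\R^{n+2}$. Suppose that at
some point $S^\perp$ contains a nonzero null vector. Then $f$ and
$\hat f$ share the shape operator of a unit normal. By the Gauss equation
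and the algebraic Beez-Killing theorem, the shape operators of the
orthogonal normals agree up to sign. So $S$ is a null plane.

At any other point Lemma~\ref{rank} gives $r=4$ and $S=W$. By
\eqref{alg}, the four dimensional algebra $\Alg$ consists of operators
that are self-adjoint for both shape forms of $f$. It is therefore the
algebra of operators that are diagonal in the coframe $\ell_i$. Hence
$\beta$ is diagonal too, and Proposition~\ref{net} shows that the
$\ell_i$ are integrable near that point.

Near each point of an open dense subset, either the four $\ell_i$ are
integrable or there is no open set where they all are. In the second case
$S$ is everywhere a null plane. By the proof of Proposition~\ref{crit},
$T+S$ is then a constant null subspace of dimension $n+2$. This is the
graph of an isometry, so $\hat f$ is congruent to $f$.

In the first case $\alpha$ and $\hat\alpha$ have the form \eqref{conj},
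and \eqref{ode} holds. At each point either all the $\delta_i$ vanish or
none does. By \eqref{ode}, their common zero set is invariant along all
real coordinate directions, so it is open and closed. Thus either
$\hat f$ is congruent to $f$, or $S=W$ everywhere. This proves the first
assertion.

Suppose that no $\delta_i$ vanishes and that $\hat G$ is the Gram matrix
of vectors $\hat\xi_i$ spanning a plane. Then the $(\xi_i,\hat\xi_i)$
form an orthogonal basis, so $\sum\varphi_i\,\xi_i\otimes\hat\xi_i=0$. A
covector that annihilates two of the $\hat\xi_i$ must then annihilate all
four, so the $\hat\xi_i$ are pairwise independent. By Theorem~\ref{mod},
the germs of deformations of $f$ correspond to the germs of solutions of
\eqref{lin} that satisfy two open conditions: $\varphi_i\neq0$ for all
$i$, and the rank two matrix $\hat G$ is positive semidefinite.

The solutions of \eqref{lin} form an affine space. The difference $\psi$
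of two of them satisfies $\sum\psi_i\,\xi_i\otimes\xi_i=0$. At each point
this defines a line, spanned by a vector $\psi^0$ with no zero entry.
Writing $\psi=h\psi^0$, the differential equations in \eqref{lin}
prescribe $dh$ as $h$ times a fixed 1-form. So $\psi$ is determined by
the value of $h$ at one point, and the affine space has dimension at most
one. It remains to give examples.

\smallskip

{\it The discrete class.} Choose pairwise independent vectors
$p_1,\dots,p_4$ in $\R^2\times\{0\}\subset\R^{2,2}$ with
$$
p_1^2+p_2^2-p_3^2-p_4^2=I,\qquad\la p_3,p_4\ra\neq0,
$$
where $p^2=p\otimes p$. They are the projections of an orthonormal basis
$e_1,\dots,e_4$ of $\R^{2,2}$ with $e_1,e_2$ spacelike. Take the net made
of polar coordinates in $\spa\{e_1,e_2\}$, with angle $u_2$, and
Cartesian coordinates in $\spa\{e_3,e_4\}$. Extend $e_i$ and $p_i$ as its
unit frame and the projections of that frame. For any $n\geq4$, choose a
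Combescure family and potentials with $y_a=0$ and $\Omega_{ab}=0$ at a
regular point where the frame is the given basis.

By \eqref{formula} and \eqref{rep}, the normal plane of $f$, seen in
$W\cong\R^{2,2}$, agrees with $\R^2\times\{0\}$ to first order at that
point. So $f$ is generic. Any $\psi$ as above has the form
$\psi_i=\pm U_i(u_i)\varphi_i$, where $\varphi$ corresponds to $\hat f$
and the sign is that of $\la e_i,e_i\ra$. Hence $\sum U_ip_i^2$ and its
first derivatives vanish at the point. The derivative along $u_2$ is
$$
U_2'\,p_2^2+(U_1-U_2)(p_1\otimes p_2+p_2\otimes p_1),
$$
so $U_1=U_2$ there. Then $U_1I\in\spa\{p_3^2,p_4^2\}$, which forces
$U_1=0$ because $\la p_3,p_4\ra\neq0$. Thus $\psi=0$, and $\hat f$ is the
only deformation of $f$.

\smallskip

{\it The continuous class.} We use an associated family of minimal real
K\"ahler submanifolds, as in \cite{dg1}. Let
$e_1=(\cos\omega,\sin\omega)$ and $e_2=(-\sin\omega,\cos\omega)$ with
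$\omega\in\C\setminus\R$. For $(u_1,u_2)\in\C^2$, set $x_j=u_j$,
$z_j=-u_j^3/6$, $w=(u_1^2e_1+u_2^2e_2)/2$, and
$$
g=\Big(\frac{x+z}{\sqrt2},\ i\,\frac{x-z}{\sqrt2},\ w\Big)\in\C^6 .
$$
Since $dg\cdot dg=0$, the maps $f_\theta={\rm Re}\,(e^{i\theta}g)$ all
induce the same metric. At the origin their second fundamental forms are
${\rm Re}\,\big(e^{i\theta}(du_1^2\,e_1+du_2^2\,e_2)\big)$. The vectors
$e_1,e_2,\bar e_1,\bar e_2$ are pairwise independent, so $f_0$ is
generic. The pair $\{f_0,f_\theta\}$ has $\delta_1=(1-e^{2i\theta})/4$ at
the origin, so the $f_\theta$ with $0\leq\theta<\pi$ are pairwise
noncongruent.
\qed

\begin{remark}
{\rm A deformation is called {\it honest} in \cite{ff} if it is genuine
and is nowhere the composition of an immersion into $\R^{n+1}$ with a
flat hypersurface. Such a composition has a nonzero normal whose shape
operator has rank at most one. Since the $\hat\xi_i$ are pairwise
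independent, all the deformations in Theorem~\ref{four} are honest.}
\end{remark}

\end{document}
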